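\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Integrable viscous conservation laws\\ in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

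\begin{abstract}
We solve to all orders the Dubrovin classification problem for the potential conservation laws $u_t=\nabla H(u)$, $u=\nabla h$, with nondegenerate Hessian, in every space dimension $d\ge2$. A perturbation with one nontrivial symmetry is integrable, and the Miura classes of integrable perturbations are in bijection with the smooth functions $a(u)$, the viscous central invariants. The normal forms are constructed explicitly. No assumption is made on the first corrections. In particular, an integrable perturbation without viscosity is trivial, and the KdV and Camassa-Holm equations have no multidimensional extension in this class.

The method applies to Hamilton-Jacobi equations $h_t=H(x,h,\nabla h)$ that need not be Liouville integrable. Every local formal perturbation that keeps one non-point symmetry is Miura equivalent to the equation for the level sets of a linear problem. For the standard viscosity, commuting perturbations are exactly the Cole-Hopf transforms of commuting quantizations, up to Miura transformations.
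\end{abstract}

\section{Introduction}

The Hopf equation $u_t=\p_xH(u)$ commutes with every equation $u_\tau=\p_xf(u)$. The perturbative approach of Dubrovin and Zhang \cite{D,DZ} asks which higher order corrections keep these symmetries. Arsie, Lorenzoni and Moro \cite{ALM,ALM2} studied this question for conservation laws
\begin{equation}\label{oned}
u_t=\p_x\left[H(u)+\ep X_1(u,u_x)+\ep^2X_2(u,u_x,u_{xx})+\dots\right],
\end{equation}
taken up to Miura transformations. Their computations show two branches. The viscous branch contains the Burgers equation, and they conjectured that it is parameterized by one function $a(u)$, the \emph{viscous central invariant}. The dispersive branch, where $X_1=0$, contains the KdV and Camassa-Holm equations and was conjectured to depend on infinitely many functions. Earlier, Liu and Zhang had conjectured that viscous integrable equations reduce to flows of the Burgers hierarchy by reciprocal and Miura transformations \cite[Conjecture 5.8]{LZ}. Classification theorems valid to all orders have recently been obtained for tau-symmetric Hamiltonian hierarchies \cite{BR,BXY,HI}. All these works concern one space dimension.

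The question makes sense in any dimension $d$. The Hamilton-Jacobi equations $h_t=f(\nabla h)$, $x\in\R^d$, commute with each other, and $u=\nabla h$ satisfies a system of conservation laws. Thus \eqref{oned} becomes
\begin{equation}\label{main}
u_t=\nabla\left[H(u)+\ep X_1+\ep^2X_2+\dots\right],\qquad u=\nabla h,
\end{equation}
where $X_k$ is a differential polynomial in $u$ containing $k$ derivatives. The potential Burgers equation $h_t=|\nabla h|^2+\ep\Delta h$ is an integrable example. (The other natural extension of \eqref{oned}, with scalar $u$, admits neither viscosity nor dispersion: see Proposition \ref{scalar}.)

Integrability has long been expected to be rare when $d\ge2$. Soliton equations such as KP are nonlocal in evolutionary form \cite{MY}, additional conservation laws put strong restrictions on wave interactions \cite{ZS}, and particular equations, such as nonlinear Poisson equations, are known to have no higher symmetries \cite{BGG}. Within the perturbative approach there are results on multidimensional Poisson brackets \cite{CCS} and on dispersive deformations of certain Hamiltonian systems in $2+1$ dimensions \cite{FNS}. We are not aware of a complete classification of the integrable perturbations of an equation in more than one space dimension.

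\bigskip

We give such a classification. Let $d\ge2$ and let the Hessian $H_{uu}$ be nondegenerate. Our results are the following.
\begin{itemize}
\item To each smooth function $a(u_1,\dots,u_d)$ we attach an explicit hierarchy of commuting conservation laws $u_t=\nabla\omega^a_f$, where $f(u)$ is arbitrary and
\[
\omega^a_f=f(u)+\frac\ep2\,a(u)\sum_{i,j}f_{u_iu_j}h_{x_ix_j}+O(\ep^2).
\]
It is generated by $d$ commuting recursion operators (Theorem \ref{existence}).

\item If \eqref{main} has a single nontrivial symmetry, then it is Miura equivalent to $u_t=\nabla\omega^a_H$ for exactly one function $a$ (Theorem \ref{class}). So the parameterization conjectured in \cite{ALM} for one branch in dimension one describes \emph{all} integrable perturbations in higher dimensions. The function $a$ may vanish on any closed set.

\item There is no dispersive branch. An integrable equation \eqref{main} with $X_1=0$ is Miura trivial, and neither KdV nor Camassa-Holm is a plane wave reduction of an integrable equation \eqref{main} (Corollary \ref{nokdv}).

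\item Translation invariance, homogeneity of the corrections and complete integrability can all be dropped. Any perturbation of $h_t=H(x,h,\nabla h)$ that keeps one non-point symmetry reduces, by a Miura transformation, to a normal form built from a linear pseudodifferential system in $d+1$ space variables (Theorem \ref{general}). For the standard viscosity, a commuting perturbation of two Hamiltonians exists if and only if a commuting quantization does, and it always comes from one (Theorem \ref{quant}).
\end{itemize}
As in \cite{D,ALM}, all series in $\ep$ are formal. The construction of the hierarchies also works for $d=1$, where it reproduces the quasilinear terms computed in \cite{ALM}. The uniqueness proof needs $d\ge2$, and we make no claim about uniqueness for $d=1$.

The construction extends the combination of hodograph and Cole-Hopf transformations used in \cite{ALM} for $d=1$, $a(u)=u$. It borrows from microlocal analysis the device of treating the Planck constant as the inverse of a derivative in an extra variable \cite{PS}. For uniqueness we integrate the transport equations in hodograph variables, as in the proofs of quasi-triviality \cite{BGI,LZ,ALM}. In one dimension this produces logarithms and poles. The new point is that for $d\ge2$ a second flow excludes both. The logarithms are attached to the eigenvalues of the Hessian of $h$, and the complexified second flow exchanges these eigenvalues.

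Section 2 fixes the notation and Section 3 constructs the normal forms. The transport equations are solved in Section 4. Section 5 contains the classification of conservation laws, and Section 6 treats general Hamiltonians. Section 7 gives examples and discusses scalar equations.

\section{Commuting flows}

Let $\Omega\subset\R^{2d+1}$ be an open set with coordinates $(x,h,u)$. We write $h_\alpha$ for the derivative $\p_x^\alpha h$, with $h_i=u_i$, and sum over repeated indices in formulas involving these variables. The algebra of differential polynomials is
\[
\cA=C^\infty(\Omega)[h_\alpha:|\alpha|\ge2]=\bigoplus_{k\ge0}\cA_k,\qquad \deg h_\alpha=|\alpha|-1,\qquad \cA_0=C^\infty(\Omega).
\]
Let $D_1,\dots,D_d$ be the total derivatives. An element $X\in\cA[[\ep]]$ defines the flow $h_t=X$ and the evolutionary derivation $\p_X=\sum_{|\alpha|\ge0}(D^\alpha X)\,\p/\p h_\alpha$. It commutes with the $D_i$, and
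\[
[\p_X,\p_Y]=\p_{\{X,Y\}},\qquad \{X,Y\}=\p_XY-\p_YX .
\]
We call $Y$ a \emph{symmetry} of $X$ if $\{X,Y\}=0$.

A \emph{Miura transformation} is a substitution $h\mapsto h+\sum_{k\ge1}\ep^kF_k$ with $F_k\in\cA$. It is an $\ep$-adically convergent product of transformations $\exp\p_F$, $F\in\ep\cA[[\ep]]$, which act on flows by
\begin{equation}\label{miura}
X\mapsto X+\{F,X\}+\tfrac12\{F,\{F,X\}\}+\dots
\end{equation}

For conservation laws we take $\Omega=\R^{d+1}\times U$ with $U\subset\R^d$ open. A \emph{current} is a series $X=\sum\ep^kX_k$ with $X_k\in\cA_k$ independent of $x$ and $h$. It defines the equation \eqref{main}. Symmetries of conservation laws are required to be currents. Their Miura transformations are required to have $F_k\in\cA_{k-1}$ independent of $x$ and $h$. These are the transformations $u\mapsto u+\sum\ep^k\nabla F_k$ used in \cite{ALM} for $d=1$.

\begin{definition}
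A current is \emph{integrable} if for every $f\in C^\infty(U)$ it has a symmetry with leading term $f$.
\end{definition}

We shall impose two conditions on the leading terms $H,K\in\cA_0$ of a flow and of its symmetry:
\begin{itemize}
\item[(N1)] the matrix $H_{uu}$ is invertible at every point of $\Omega$;
\item[(N2)] on a dense subset of $\Omega$, the matrix $K_{uu}$ is not a multiple of $H_{uu}$.
\end{itemize}
A symmetry satisfying (N2) is called \emph{nontrivial}. For $d\ge2$ this condition only excludes point symmetries. Indeed, suppose that $K_{uu}=\mu H_{uu}$ on an open set. Then $\mu_{u_k}H_{u_iu_j}=\mu_{u_i}H_{u_ku_j}$, and contraction with the inverse Hessian gives $(d-1)\mu_{u_k}=0$. So locally $K=\mu H+\beta\cdot u+\gamma$ with $\mu,\beta,\gamma$ depending only on $(x,h)$. For conservation laws they are constant, and $K$ generates a translation of $(t,x,h)$.

Throughout the paper we write
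\[
\nu(f)=\tfrac12f_{u_iu_j}h_{ij}.
\]

\begin{lemma}\label{top}
Let $H,K\in\cA_0$. The operator $\{H,\cdot\}$ preserves $\cA_0$ and raises the degree by at most one. The part $L_H$ that raises it by exactly one is an $\cA_0$-linear derivation, and $[L_H,L_K]=0$. If $H$ and $F$ are independent of $x,h$, then $\{H,F\}=L_HF$. Moreover
\begin{equation}\label{LH}
\begin{aligned}
L_Hh_{ij}&=h_{ik}H_{u_ku_l}h_{lj},\\
L_Hh_{i_1\dots i_n}&=\sum_{s=1}^nh_{i_sk}H_{u_ku_l}h_{i_1\dots i_{s-1}\,l\,i_{s+1}\dots i_n}+\dots\qquad(n\ge3),
\end{aligned}
\end{equation}
where each omitted monomial has either at least three factors $h_\alpha$, $|\alpha|\ge2$, or two factors, both with $|\alpha|\ge3$.
\end{lemma}

\begin{proof}
We have $\{H,F\}=(\p_H-H_{u_i}D_i)F-H_hF$. The derivation in brackets sends $x_j$, $h$, $u_j$ to $-H_{u_j}$, $H-u_iH_{u_i}$, $H_{x_j}+u_jH_h$, so it preserves $\cA_0$. For $|\alpha|\ge2$ it sends $h_\alpha$ to $D^\alpha H-H_{u_i}D_ih_\alpha$. This has degree at most $|\alpha|$, and its part of degree $|\alpha|$ comes from differentiating $H$ only with respect to $u$. The chain rule gives \eqref{LH}. Finally, the commutator of $\{H,\cdot\}$ and $\{K,\cdot\}$ is the bracket with $\{H,K\}\in\cA_0$, so its part of degree two vanishes.
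\end{proof}

\section{The normal forms}

In this section $d\ge1$. We first construct flows for a function $h(x,\sigma)$ of one more variable, and then eliminate $\sigma$.

\subsection{Recursion operators}

Let $\cB$ be the polynomial algebra over $\cA$ in the variables $h_{\alpha,n}=D^\alpha D_\sigma^nh$ with $n\ge1$, $|\alpha|\ge0$. Evolutionary derivations and brackets are defined on $\cB[[\ep]]$ as before, using all $d+1$ total derivatives. Consider the operators on $\cB[[\ep]]$
\[
E=\ep h_\sigma(1-\ep D_\sigma)^{-1},\qquad R_D=(Dh)+ED,\qquad R_i=R_{D_i}=u_i+ED_i,
\]
where $D$ is one of the $D_i$ or an evolutionary derivation.

\begin{lemma}\label{relations}
If $[D,D']=0$, then $[E,R_D]=[R_D,R_{D'}]=0$. Moreover
\[
[E,x_i]=0,\qquad[E,h]=E^2,\qquad[R_D,x_i]=(Dx_i)E,\qquad[R_D,h]=ER_D .
\]
\end{lemma}

\begin{proof}
Put $G=(1-\ep D_\sigma)^{-1}$. For the operator of multiplication by $w$ we have $[G,w]=\ep G\circ(D_\sigma w)\,G$, hence $[E,w]=\ep E\circ(D_\sigma w)\,G$. Taking $w=x_i$ and $w=h$ gives the displayed relations. Since $D$ commutes with $D_\sigma$, we also have $[D,E]=\ep(D_\sigma Dh)\,G$. Therefore $[E,Dh]=E[D,E]$, which says that $[E,R_D]=0$. Finally,
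\begin{align*}
[ED,D'h]&=E[D',E]D+E\circ(DD'h),\\
[Dh,ED']&=-E[D,E]D'-E\circ(D'Dh),\\
[ED,ED']&=E[D,E]D'-E[D',E]D,
\end{align*}
and the sum of these three lines is $[R_D,R_{D'}]=0$.
\end{proof}

These are the relations of an algebra of pseudodifferential operators. Let $\cE=\cA_0[[e,\ep]]$, write $x_0=h$, and set
\[
f*g=\sum_{\gamma\in\mathbb N^{d+1}}\frac1{\gamma!}\,\vartheta^\gamma f\;\p_x^\gamma g,\qquad
\vartheta_0=e(e\p_e+u_j\p_{u_j}),\qquad\vartheta_i=e\p_{u_i}.
\]
This is the usual product of symbols, because $\vartheta_j=\p/\p p_j$ under the substitution $u_i=-p_i/p_0$, $e=-1/p_0$. We have $g*e=ge$ and $e*g=g^\sharp e$, where $g^\sharp=\sum_{n\ge0}e^n\p_h^ng$. The map $g\mapsto g^\sharp$ is invertible, and $g^\sharp*f-f^\sharp*g$ vanishes at $e=0$. So there is a unique $[f,g]\in\cE$ with
\[
e*[f,g]=g^\sharp*f-f^\sharp*g .
\]
In other words, $[f,g]=g*e^{-1}*f-f*e^{-1}*g$. It vanishes if $f$ and $g$ are independent of $x$ and $h$.

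For a polynomial $f=\sum f_{\beta,n}(x,h)u^\beta e^n$ put $\Op(f)=\sum f_{\beta,n}(x,h)R^\beta E^n$.

\begin{proposition}\label{op}
The map $\Op$ extends to $\cE$ in such a way that each power of $\ep$ involves only finitely many derivatives of $f$. Put $\tilde\omega_f=\Op(f)1$. Then
\begin{equation}\label{hom}
\Op(f)\Op(g)=\Op(f*g),\qquad\{\tilde\omega_f,\tilde\omega_g\}=\tilde\omega_{[f,g]},
\end{equation}
and for $f\in\cA_0[[\ep]]$
\begin{equation}\label{first}
\tilde\omega_f=f+\ep h_\sigma\nu(f)+O(\ep^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $M_\gamma=\sum_{\beta\le\gamma}\binom\gamma\beta(-u)^{\gamma-\beta}R^\beta$ for $\gamma\in\mathbb N^d$. For a polynomial $f=\sum f_ne^n$, Taylor's formula gives
\begin{equation}\label{taylor}
\Op(f)=\sum_{\gamma,n}\frac1{\gamma!}\,(\p_u^\gamma f_n)\,M_\gamma E^n .
\end{equation}
Raising $\gamma_i$ by one replaces $M_\gamma$ by $[M_\gamma,u_i]+M_\gamma ED_i$. The coefficient of $\ep^j$ in $ED_i$ vanishes for $j=0$, and for $j\ge1$ it is a differential operator of order $j\le2j-1$. By induction, the coefficient of $\ep^k$ in $M_\gamma$ has order at most $2k-|\gamma|$. In particular it vanishes for $|\gamma|>2k$, so \eqref{taylor} defines $\Op(f)$ for every $f\in\cE$. The terms with $|\gamma|\le2$ give \eqref{first}.

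At each order in $\ep$ and at each point of $\Omega$, the identities \eqref{hom} involve only finite jets of $f$ and $g$. So it is enough to prove them for polynomials. By Lemma \ref{relations}, $[c(R,E),x_j]=(\vartheta_jc)(R,E)$ for every polynomial $c(u,e)$ and $0\le j\le d$. The first identity is then the Leibniz formula.

For the second one, let $X=\tilde\omega_f$ and $Y=\tilde\omega_g$. Apply Lemma \ref{relations} to $N_X=R_{\p_X}=X+E\p_X$. This operator commutes with $x_1,\dots,x_d$, $R_i$ and $E$, and $[E^nN_X,h]=(n+1)E^{n+1}N_X$. Hence $N_X\Op(g)=\Op(g^\sharp)N_X$. Since $N_X1=X$, we obtain
\[
E\{X,Y\}=N_XY-N_YX=\Op(g^\sharp*f-f^\sharp*g)1=E\,\tilde\omega_{[f,g]} .
\]
The operator $E$ is injective, because $h_\sigma$ is a polynomial variable of $\cB$.
\end{proof}

\subsection{The hierarchy of a viscous central invariant}

For $A\in\cA[[\ep]]$, the constraint $h_\sigma=A$ defines the homomorphism of $\cA[[\ep]]$-algebras
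\[
\pi_A:\cB[[\ep]]\to\cA[[\ep]],\qquad h_{\alpha,n}\mapsto D^\alpha\p_A^nh .
\]
It satisfies $\pi_AD_i=D_i\pi_A$ and $\pi_AD_\sigma=\p_A\pi_A$. Let $a\in\cA_0[[\ep]]$. By \eqref{first}, $\pi_A\tilde\omega_a$ modulo $\ep^{k+1}$ depends only on $A$ modulo $\ep^k$. So the equation $A=\pi_A\tilde\omega_a$ has a unique solution, obtained by iteration.

\begin{definition}
With this $A$, the \emph{normal forms} associated with $a$ are $\omega^a_f=\pi_A\tilde\omega_f$.
\end{definition}

Explicitly, $R_i$ becomes $u_i+\ep A(1-\ep\p_A)^{-1}D_i$, and for $f\in\cA_0[[\ep]]$
\begin{equation}\label{normal}
\omega^a_f=f(x,h,R)\,1=f+\ep\,a\,\nu(f)+O(\ep^2),\qquad A=\omega^a_a .
\end{equation}
Let $c\in\cA_0$ and $j\ge0$. By \eqref{first}, replacing $a$ by $a+\ep^jc$ changes $A$ by $\ep^jc+O(\ep^{j+1})$, and
\begin{equation}\label{vary}
\omega_f^{a+\ep^jc}=\omega^a_f+\ep^{j+1}c\,\nu(f)+O(\ep^{j+2}).
\end{equation}

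Let $\cI_a=\cE*(e-\ep a)$. Since $\pi_A(E1-\ep\tilde\omega_a)=0$ and the operators $\Op(c)$ preserve the kernel of $\pi_A$, we have $\omega^a_c=0$ for $c\in\cI_a$. Every $c\in\cE$ can be written as
\[
c=c|_{e=0}+c'e=c|_{e=0}+c'*(e-\ep a)+\ep\,c'*a .
\]
Iterating, we find $\bar c\in\cA_0[[\ep]]$ with $c-\bar c\in\cI_a$. By \eqref{normal}, the series $\omega^a_{\bar c}$ and $\bar c$ have the same first nonzero coefficient. This proves the following.

\begin{lemma}\label{leading}
For $c\in\cE$, we have $\omega^a_c=0$ if and only if $c\in\cI_a$. Otherwise the first nonzero coefficient of $\omega^a_c$ belongs to $\cA_0$.
\end{lemma}

The next formula is used both for existence and for uniqueness.

\begin{lemma}\label{bracket}
Let $a,f,g\in\cA_0[[\ep]]$ and $j\ge0$. Suppose that
\[
\{\omega^a_f,A\}=\ep^jb+O(\ep^{j+1}),\qquad\{\omega^a_g,A\}=\ep^jb'+O(\ep^{j+1}).
\]
Then $b,b'\in\cA_0$ and
\begin{equation}\label{br}
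\{\omega^a_f,\omega^a_g\}=\omega^a_{[f,g]}+\ep^{j+1}\big(b\,\nu(g)-b'\nu(f)\big)+O(\ep^{j+2}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\theta_f=\p_{\omega^a_f}\pi_A-\pi_A\p_{\tilde\omega_f}$. By \eqref{hom},
\[
\{\omega^a_f,\omega^a_g\}=\omega^a_{[f,g]}+\theta_f\tilde\omega_g-\theta_g\tilde\omega_f .
\]
The map $\theta_f$ is a derivation along $\pi_A$. It vanishes on $\cA[[\ep]]$, and
\[
\theta_fh_{\alpha,n}=D^\alpha[\p_{\omega^a_f},\p_A^n]h=O(\ep^j),\qquad\theta_fh_\sigma=\{\omega^a_f,A\}.
\]
Thus \eqref{first} gives $\theta_f\tilde\omega_g=\ep^{j+1}b\,\nu(g)+O(\ep^{j+2})$, and \eqref{br} follows. Taking $g=a$, we get
\begin{equation}\label{brA}
\{\omega^a_f,A\}=\omega^a_{[f,a]}+O(\ep^{j+1}).
\end{equation}
So $b\in\cA_0$ by Lemma \ref{leading}, and likewise $b'\in\cA_0$.
\end{proof}

We call a triple $(a,f,g)$ in $\cA_0[[\ep]]$ \emph{compatible} if $[f,a]$, $[g,a]$ and $[f,g]$ belong to $\cI_a$.

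\begin{theorem}\label{existence}
The flows $\omega^a_a,\omega^a_f,\omega^a_g$ commute pairwise if and only if $(a,f,g)$ is compatible. In particular, for each $a\in C^\infty(U)$, the series $\omega^a_f$ with $f\in C^\infty(U)$ are pairwise commuting currents.
\end{theorem}

\begin{proof}
If the flows commute, then \eqref{br} and \eqref{brA} hold for all $j$, and Lemma \ref{leading} gives compatibility. Conversely, if $[f,a]\in\cI_a$, then \eqref{brA} and induction on $j$ give $\{\omega^a_f,A\}=0$. The same holds for $g$, and then \eqref{br} gives $\{\omega^a_f,\omega^a_g\}=\omega^a_{[f,g]}=0$.

Functions of $u$ always form compatible triples. Set $\deg\ep=-1$ and $\deg h_{\alpha,n}=|\alpha|+n-1$. The operators $R_i$ preserve the series of degree zero that are independent of $x,h$. So the iteration defining $A$ stays among currents, and each $\omega^a_f$ is a current.
\end{proof}

\subsection{Linearization}\label{linear}

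Let us explain the linear problem behind the normal forms. Where $h_\sigma\ne0$, that is where $a|_{\ep=0}\ne0$, define $\psi(x,z)$ by
\[
\psi(x,h(x,\sigma))=\exp(-\sigma/\ep).
\]
The graphs of $h$ are then the level sets of $\psi$. In the coordinates $(x,\sigma)$ we have $\p_z=h_\sigma^{-1}D_\sigma$ and $\p_{x_i}=D_i-u_i\p_z$. Hence on expressions $w\psi_z$ the operators $-\p_z^{-1}$ and $-\p_{x_i}\p_z^{-1}$ act by $w\mapsto Ew$ and $w\mapsto R_iw$. The operator
\[
\hat f=-f(x,z,-\p_x\p_z^{-1})\,\p_z
\]
therefore satisfies $\hat f\psi=-\tilde\omega_f\psi_z$. Since $\psi=-\ep h_\sigma\psi_z$ and $\psi_t=-h_t\psi_z$, the equations $h_\sigma=\omega^a_a$, $h_t=\omega^a_f$, $h_\tau=\omega^a_g$ become the \emph{linear} system
\begin{equation}\label{linsys}
\psi=\ep\hat a\psi,\qquad\psi_t=\hat f\psi,\qquad\psi_\tau=\hat g\psi .
\end{equation}
The operator attached to $[f,g]$ is $\hat g\hat f-\hat f\hat g$. So compatibility of the triple means that the commutators of $\hat a,\hat f,\hat g$ are left multiples of $1-\ep\hat a$, which is the compatibility condition of \eqref{linsys}. The normal forms and this condition remain meaningful at the zeros of $a$.

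\section{The transport equations}

When two commuting pairs with leading terms $H,K$ agree up to some order, their difference at the next order satisfies a linear transport equation with principal part $L_HY=L_KX$. This section solves that equation.

\begin{theorem}\label{transport}
Let $d\ge2$ and let $H,K\in\cA_0$ satisfy \textup{(N1)} and \textup{(N2)}.
\begin{itemize}
\item[(a)] The operator $L_H$ is injective on $\cA_k$ for $k\ge1$.
\item[(b)] If $X,Y\in\cA_1$ and $L_HY=L_KX$, then $X=c\,\nu(H)$ and $Y=c\,\nu(K)$ for a unique $c\in\cA_0$.
\item[(c)] If $k\ge2$, $X,Y\in\cA_k$ and $L_HY=L_KX$, then $X=L_HF$ and $Y=L_KF$ for a unique $F\in\cA_{k-1}$.
\end{itemize}
If $H,K,X,Y$ are independent of $x,h$, then so are $c$ and $F$.
\end{theorem}

\subsection{A model problem}

Let $Q$ be a complex symmetric $d\times d$ matrix, which stands for the Hessian of $h$, and let $\xi^1,\dots,\xi^m\in\C^d$. Denote by $V_{m,r}$ the space of polynomials in $(Q,\xi)$ that are homogeneous of degree $r$ in $Q$ and linear in each $\xi^s$, with $V_{m,-1}=0$. A symmetric matrix $B$ defines a derivation $\delta_B:V_{m,r}\to V_{m,r+1}$ by
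\[
\delta_BQ=QBQ,\qquad\delta_B\xi^s=QB\xi^s .
\]

\begin{proposition}\label{model}
Let $d\ge2$ and let $B$ be invertible.
\begin{itemize}
\item[(a)] The map $\delta_B$ is injective on $V_{m,r}$ if $m+r\ge1$.
\end{itemize}
Let moreover $C\notin\C B$ be symmetric, and let $X,Y\in V_{m,r}$ satisfy $\delta_BY=\delta_CX$.
\begin{itemize}
\item[(b)] If $(m,r)=(0,1)$, then $X=c\tr(BQ)$ and $Y=c\tr(CQ)$ with $c\in\C$.
\item[(c)] If $m\ge3$, or if $m=0$ and $r\ge2$, then $X=\delta_BF$ and $Y=\delta_CF$ for some $F\in V_{m,r-1}$.
\end{itemize}
\end{proposition}

\begin{proof}
After a complex linear change of coordinates we may assume that $B=I$. For invertible $Q$ we use the hodograph variables
\[
\Phi=Q^{-1},\qquad\eta^s=Q^{-1}\xi^s .
\]
For every symmetric $S$ we have $\delta_S\Phi=-S$ and $\delta_S\eta^s=0$. We regard $X\in V_{m,r}$ as a rational function $X(\Phi)$, with $\eta$ as a parameter. It is regular for $\det\Phi\ne0$ and homogeneous of degree $-N$, where $N=m+r$. Hence
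\begin{equation}\label{decay}
\frac d{dt}X(\Phi-tI)=(\delta_IX)(\Phi-tI),\qquad X(\Phi-tI)=O(|t|^{-N})\quad(t\to\infty).
\end{equation}
This proves (a).

\medskip
\emph{Step 1: all residues are equal.} Let $\Phi$ have distinct eigenvalues $\mu_1,\dots,\mu_d$. Then $\Phi=O\diag(\mu)O^T$ with $O\in SO_d(\C)$, for any ordering of the eigenvalues. The residues
\[
\rho_j=\operatorname*{Res}_{t=\mu_j}X(\Phi-tI)\,dt
\]
are holomorphic functions on the connected complex manifold of such pairs $(O,\mu)$. The equation $\delta_IY=\delta_CX$ reads
\[
\frac\p{\p s}X(\Phi+sC-tI)=-\frac\p{\p t}Y(\Phi+sC-tI).
\]
So each $\rho_j$ is constant under continuation along the line $\Phi+sC$.

We now exchange two eigenvalues by moving along such a line. Since $C$ is not scalar, one of its principal $2\times2$ blocks is not scalar, and we may take it to be the first. Then $n^TCn\ne0$ for one of the vectors $n=(1,\pm\sqrt{-1},0,\dots,0)^T$. Put
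\[
\Phi_0=nn^T+\diag(0,0,3,4,\dots,d).
\]
Its eigenvalues are $0,0,3,\dots,d$. Near $\Phi_0$ let $\mu_1,\mu_2$ be the two small eigenvalues. Their symmetric functions are holomorphic in $\Phi$. The adjugate of a traceless $2\times2$ matrix is its negative, so
\[
\frac d{ds}\Big|_{s=0}\det(\Phi_0+sC)=-n^TCn\prod_{j=3}^dj .
\]
Therefore $(\mu_1-\mu_2)^2=4s\,n^TCn+O(s^2)$ at $\Phi_0+sC$. Fix a small $s_0>0$. For every $\Phi$ close to $\Phi_0$, the function $(\mu_1-\mu_2)^2$ has exactly one zero on the disc $\{\Phi+sC:|s|\le s_0\}$, and this zero is simple and interior. Going round the boundary circle exchanges $\mu_1$ and $\mu_2$, so $\rho_1=\rho_2$ at $\Phi+s_0C$.

Thus $\rho_1-\rho_2$ vanishes on an open set of pairs $(O,\mu)$, and hence identically. As the ordering of the eigenvalues is arbitrary, $\rho_1=\dots=\rho_d$.

In case (b) we have $X=\tr(SQ)$ with $S$ symmetric, and $\rho_j=-o_j^TSo_j$, where the $o_j$ are the columns of $O$. So the diagonal entries of $S$ are equal in every orthonormal basis, which forces $S=cI$. Since $\delta_C\tr Q=\delta_I\tr(CQ)$, part (a) gives $Y=c\tr(CQ)$. This proves (b).

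\medskip
\emph{Step 2: a rational solution.} In case (c) we have $N\ge2$. By \eqref{decay} the sum of the residues is zero, so each of them is zero. Hence $X(\Phi-tI)$ has a unique primitive in $t$ that is rational and vanishes at infinity. By uniqueness it is invariant under the Galois group of $\det(\Phi-tI)$, so its coefficients are rational in $(\Phi,\eta)$. Let $F$ be its value at $t=0$. Near any invertible $\Phi$ we have
\[
F(\Phi)=-\int_0^\infty X(\Phi-tI)\,dt,
\]
where the integral is taken along a ray avoiding the spectrum. So $F$ is regular for $\det\Phi\ne0$. Differentiating under the integral and using $\delta_CX=\delta_IY$ and \eqref{decay}, we get
\[
\delta_IF=X,\qquad\delta_CF=Y .
\]
In the original variables, $F=P/(\det Q)^l$ for some $l\ge0$ and some polynomial $P$. It is linear in each $\xi^s$ and homogeneous of degree $r-1$ in $Q$.

\medskip
\emph{Step 3: there are no poles.} Fix $O\in SO_d(\C)$ and restrict $F$ to the slice $Q=O\diag(\lambda)O^T$, where it is a Laurent polynomial in $\lambda$. Let $\xi^s_i$ be the components of $O^T\xi^s$. The vector field $\delta_I$ is tangent to the slice, and on it
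\[
\delta_I=\sum_{i=1}^d\delta_i,\qquad\delta_i=\lambda_i^2\frac\p{\p\lambda_i}+\lambda_i\sum_s\xi^s_i\frac\p{\p\xi^s_i}.
\]
Suppose that $F=\lambda_1^{-j}c+O(\lambda_1^{1-j})$, with $j\ge1$ and $c\ne0$ independent of $\lambda_1$. The operator $\delta_1$ raises the power of $\lambda_1$, and $\delta_IF=X$ is a polynomial. Hence $\sum_{i\ge2}\delta_ic=0$.

For $i\ge2$ pass to the variables $\mu_i=1/\lambda_i$ and $\eta^s_i=\xi^s_i/\lambda_i$. The last equation becomes $\sum_{i\ge2}\p c/\p\mu_i=0$. A Laurent polynomial satisfying it contains no negative power of any $\mu_i$, as one sees by looking at the lowest power. So $c$ is a polynomial in the $\xi^s_1$ and in $1/\lambda_i$, $\xi^s_i/\lambda_i$ for $i\ge2$. But $c$ is homogeneous of degree $r-1+j\ge0$ in $\lambda$. This is possible only if
\[
r=0,\qquad j=1,\qquad c=c_1\,\xi^1_1\cdots\xi^m_1,\quad c_1\in\C .
\]
The same applies to the poles in $\lambda_2,\dots,\lambda_d$.

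Suppose that $r\ge1$. Then $F$ is a polynomial on every slice. If $l\ge1$, it follows that $P$ vanishes at all singular $Q$ with distinct eigenvalues. These are dense in the zero set of the irreducible polynomial $\det Q$, so $\det Q$ divides $P$. Repeating this, we find that $F\in V_{m,r-1}$.

Suppose that $r=0$, so that $m\ge3$. On each slice, $F-\sum_ic_i\xi^1_i\cdots\xi^m_i/\lambda_i$ is a polynomial of degree $-1$ in $\lambda$, hence zero. Therefore
\[
X=\delta_IF=(m-1)\sum_ic_i\,\xi^1_i\cdots\xi^m_i .
\]
Since $X$ does not depend on $Q$, it is a multilinear form that is diagonal in every orthonormal basis. Rotate the basis vectors $o_i,o_j$, $i\ne j$, through an angle $\phi$ to get $o,o'$. The equation $X(o,\dots,o,o')=0$ reads
\[
c_i\cos^{m-1}\phi\,\sin\phi=c_j\sin^{m-1}\phi\,\cos\phi .
\]
It holds for all $\phi$, and $m\ge3$, so $c_i=c_j=0$. Thus $X=0$, and $Y=0$ by (a).
\end{proof}

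\subsection{Proof of Theorem \ref{transport}}

The operators $L_H,L_K$ are $\cA_0$-linear, so we can evaluate them at a point of $\Omega$. They become commuting derivations of $\cP=\C[h_\alpha:|\alpha|\ge2]$, whose graded pieces $\cP_k$ are finite dimensional. Put $B=H_{uu}$, $C=K_{uu}$ and $Q=(h_{ij})$.

Give weight $2$ to each $h_{ij}$ and weight $3$ to each $h_\alpha$ with $|\alpha|\ge3$. The terms displayed in \eqref{LH} define a derivation $L^0_H$ that raises the weight by $2$. The omitted terms raise it by at least $3$.

Fix $r\ge0$ and a possibly empty list $n_1,\dots,n_l\ge3$, and put $m=n_1+\dots+n_l$. Consider the span of the monomials of degree $r$ in $Q$ whose other factors have orders $n_1,\dots,n_l$. The space $V_{m,r}$ maps onto this span by
\[
\xi^1_{i_1}\cdots\xi^m_{i_m}\mapsto h_{i_1\dots i_{n_1}}\,h_{i_{n_1+1}\dots i_{n_1+n_2}}\cdots,
\]
and this map carries $\delta_B,\delta_C$ to $L^0_H,L^0_K$. It restricts to an isomorphism on the invariants of the finite group that permutes the $\xi^s$ within blocks and permutes blocks of equal length. This group commutes with $\delta_B$ and $\delta_C$. The space $\cP_k$ is a direct sum of such spans, and each of them has either $m\ge3$, or $m=0$ and $r=k$. Averaging over the group, we deduce from Proposition \ref{model} that (a) holds for $L^0_H$ at every point, and that (b), (c) hold for $L^0_H,L^0_K$ at every point where $C\notin\C B$.

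We pass to $L_H$ and $L_K$. If $L_HF=0$, the component of $F$ of lowest weight is killed by $L^0_H$, which gives (a). On $\cP_1$ we have $L_H=L^0_H$ and $L_K=L^0_K$, which gives (b). In (c), the component of $(X,Y)$ of lowest weight satisfies $L^0_HY=L^0_KX$, so it equals $(L^0_HF,L^0_KF)$ with $F$ of pure weight. Subtracting $(L_HF,L_KF)$ preserves the equation and raises the lowest weight. After finitely many steps we reach zero.

It remains to check smoothness. By (a), for $k\ge2$ the map $L_H:\cP_{k-1}\to\cP_k$ is injective at every point of $\Omega$. It is real and depends smoothly on the point, so it has a smooth real left inverse. Applying this inverse to $X$ gives $F\in\cA_{k-1}$. By (N2), the equations $L_HF=X$ and $L_KF=Y$ hold on a dense set, hence everywhere. The same argument works for $c$, since $\nu(H)$ vanishes at no point of $\Omega$. The last assertion follows from uniqueness at each point. \qed

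\section{Classification results}

\begin{theorem}\label{class}
Let $d\ge2$ and let $X=H+\sum_{k\ge1}\ep^kX_k$ be a current with $\det H_{uu}\ne0$ on $U$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has a nontrivial symmetry;
\item[(ii)] $X$ is integrable;
\item[(iii)] $X$ is Miura equivalent to $\omega^a_H$ for some $a\in C^\infty(U)$.
\end{itemize}
The function $a$ is determined by $X_1=a\,\nu(H)$, and $X\mapsto a$ induces a bijection from the Miura classes of integrable currents with leading term $H$ onto $C^\infty(U)$. The transformation in \textup{(iii)} takes every symmetry with leading term $f$ to $\omega^a_f$.
\end{theorem}

\begin{proof}
By Theorem \ref{existence}, (iii) implies (ii). Also (ii) implies (i), since $K=u_1^2$ satisfies (N2).

Assume (i), and let $Y=K+\sum\ep^kY_k$ be the symmetry. The coefficient of $\ep$ in $\{X,Y\}=0$ is $L_HY_1=L_KX_1$. By Theorem \ref{transport}(b), $X_1=a\,\nu(H)$ and $Y_1=a\,\nu(K)$ with $a\in C^\infty(U)$. So for $k=2$ we have
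\[
X=\omega^a_H+\ep^kX'+O(\ep^{k+1}),\qquad Y=\omega^a_K+\ep^kY'+O(\ep^{k+1}),\qquad X',Y'\in\cA_k .
\]
Suppose that this holds for some $k\ge2$. Since both $\{X,Y\}$ and $\{\omega^a_H,\omega^a_K\}$ vanish, we have $L_HY'=L_KX'$. By Theorem \ref{transport}(c), $X'=\{H,F\}$ and $Y'=\{K,F\}$ with $F\in\cA_{k-1}$ independent of $x,h$. The transformation \eqref{miura} generated by $\ep^kF$ removes $X'$ and $Y'$, and so raises $k$ by one. The product of these transformations converges, which proves (iii).

A Miura transformation changes $X_1$ by the bracket of two functions of $u$, which is zero. So $a$ is an invariant, and every $a$ occurs by Theorem \ref{existence}. Finally, let $Z$ be a symmetry of $\omega^a_H$ with leading term $f$. The first nonzero coefficient of $Z-\omega^a_f$ would have positive degree and lie in the kernel of $L_H$. By Theorem \ref{transport}(a), $Z=\omega^a_f$.
\end{proof}

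\begin{remark}
The proof works order by order. If $\{X,Y\}=O(\ep^{n+1})$ for one nontrivial $Y$, then $X$ agrees with an integrable current modulo $\ep^{n+1}$. None of the hypotheses can be omitted. KdV is a counterexample for $d=1$, and also for $d\ge2$ with $H=u_1^2$, which violates (N1). Without (N2) one could take $Y=X$.
\end{remark}

We can now compute the quasilinear part of every integrable current. Let $X$ be independent of $x,h$, and let $X|_0$ be its value when all $h_\alpha$ with $|\alpha|\ge2$ vanish. The \emph{dispersion relation} of $X$ is
\[
\ell_X(u,\kk)=\sum_{|\alpha|\ge1}\frac{\p X}{\p h_\alpha}\Big|_0\kk^\alpha,\qquad\kk=(k_1,\dots,k_d).
\]
The chain rule gives
\begin{equation}\label{rules}
\ell_{XY}=X|_0\,\ell_Y+Y|_0\,\ell_X,\qquad\ell_{D_iX}=k_i\ell_X,\qquad\ell_{\p_YX}=\ell_X\ell_Y .
\end{equation}
In particular $\ell_{\{X,Y\}}=0$, so $\ell_X$ is a Miura invariant, as in dimension one \cite{ALM2}.

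\begin{proposition}\label{disp}
Let $a,f\in C^\infty(U)$, and let $\kappa$ be the power series in $\ep$ that solves $\kappa=\ep\,a(u+\kappa\kk)$. The dispersion relation of $\omega^a_f$ is
\begin{equation}\label{dr}
\frac{f(u+\kappa\kk)-f(u)}\kappa=\sum_{n\ge1}\frac{\kappa^{n-1}}{n!}(\kk\cdot\p_u)^nf .
\end{equation}
\end{proposition}

\begin{proof}
Write $\ell(f)$ for this dispersion relation, and put $\kappa=\ep a/(1-\ep\ell(a))$. Apply \eqref{rules} to the recursion $\omega^a_{u_if}=u_i\omega^a_f+\ep A(1-\ep\p_A)^{-1}D_i\omega^a_f$. We get
\[
\ell(u_if)=k_if+(u_i+\kappa k_i)\,\ell(f).
\]
This proves \eqref{dr} for polynomial $f$ by induction, and then for smooth $f$, because each order in $\ep$ involves a finite jet of $f$. Taking $f=a$ gives $\kappa=\ep a+\ep\kappa\,\ell(a)=\ep\,a(u+\kappa\kk)$.
\end{proof}

For $d=1$ and $f=u^2$, Lagrange inversion shows that the coefficient of $\ep^n\p_x^nu$ in $\omega^a_f$ is $(a^n/n!)^{(n-1)}$. This agrees with the coefficients found in \cite[Section 4]{ALM} for $n\le4$.

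\begin{corollary}\label{nokdv}
Let $d\ge2$ and let $X$ be an integrable current with $\det H_{uu}\ne0$. If $X_1=0$, then $X$ is Miura equivalent to $H$. Whatever $X_1$ is, no plane wave reduction of \eqref{main} is Miura equivalent to the KdV or the Camassa-Holm equation.
\end{corollary}

\begin{proof}
If $X_1=0$, then $a=0$ and $\omega^a_H=H$. In suitable linear coordinates, a plane wave reduction is obtained by taking $u_1=u_1(x_1,t)$ and $u_2,\dots,u_d$ constant. Its dispersion relation is the restriction of $\ell_X$ to this line in $U$ and to $\kk=(k_1,0,\dots,0)$. Suppose that the reduction is genuinely nonlinear and has no viscous term, as is the case for both equations. Then $aH_{u_1u_1}=0$ on the line, so $a=0$ and $\kappa=0$ there. By \eqref{dr}, the reduction has no linear dispersive term. Both equations have one.
\end{proof}

\section{General Hamiltonians and quantization}

We now allow dependence on $x$ and $h$, and we assume no relation between the power of $\ep$ and the number of derivatives. For functions of $(x,u)$, the bracket $\{H,K\}$ is, up to sign, the canonical Poisson bracket. So the next theorem covers, for example, any Hamiltonian $\frac12g^{ij}(x)u_iu_j+V(x)$ with one first integral satisfying (N2).

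\begin{theorem}\label{general}
Let $d\ge2$, let $H,K\in\cA_0$ satisfy \textup{(N1)} and \textup{(N2)}, and let $X=H+O(\ep)$ and $Y=K+O(\ep)$ be arbitrary elements of $\cA[[\ep]]$. Then $\{X,Y\}=0$ if and only if a Miura transformation takes $(X,Y)$ to $(\omega^a_f,\omega^a_g)$ for some compatible triple $(a,f,g)$. The same transformation takes every symmetry of $X$ to a normal form $\omega^a_{\tilde g}$ with $(a,f,\tilde g)$ compatible.
\end{theorem}

In the sense of Section \ref{linear}, all commuting perturbations thus come from the linear systems \eqref{linsys}.

\begin{proof}
One implication is Theorem \ref{existence}. Let $\{X,Y\}=0$. We show that for each $k\ge1$, after a Miura transformation, there are $a,f,g\in\cA_0[[\ep]]$ such that, with $A=\omega^a_a$,
\begin{equation}\label{Ik}
\begin{gathered}
X=\omega^a_f+\ep^kX'+O(\ep^{k+1}),\qquad Y=\omega^a_g+\ep^kY'+O(\ep^{k+1}),\\
\{X,A\}=\ep^{k-1}b+O(\ep^k),\qquad\{Y,A\}=\ep^{k-1}b'+O(\ep^k)
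\end{gathered}
\end{equation}
for some $X',Y',b,b'\in\cA$. For $k=1$ take $a=0$, $f=H$, $g=K$.

Assume \eqref{Ik}. Lemma \ref{bracket} with $j=k-1$ gives $b,b'\in\cA_0$ and
\[
0=\omega^a_{[f,g]}+\ep^k\big(b\,\nu(K)-b'\nu(H)+\{H,Y'\}-\{K,X'\}\big)+O(\ep^{k+1}).
\]
By Lemma \ref{leading},
\begin{equation}\label{star}
\{H,Y'\}-\{K,X'\}\equiv b'\nu(H)-b\,\nu(K)\pmod{\cA_0}.
\end{equation}
The right hand side has degree at most one. If the top degree of $(X',Y')$ is $n\ge1$, its top components therefore satisfy $L_HY'_n=L_KX'_n$. For $n\ge2$, Theorem \ref{transport}(c) allows us to lower $n$ by subtracting a pair $(\{H,F\},\{K,F\})$. This does not change the left hand side of \eqref{star}, because $\{H,K\}=0$. At $n=1$ we use Theorem \ref{transport}(b). In this way we obtain
\[
X'=\{H,F\}+c\,\nu(H)+f',\qquad Y'=\{K,F\}+c\,\nu(K)+g',
\]
with $F\in\cA$ and $c,f',g'\in\cA_0$.

Apply the Miura transformation generated by $\ep^kF$, and replace $(a,f,g)$ by $(a+\ep^{k-1}c,\,f+\ep^kf',\,g+\ep^kg')$. By \eqref{vary}, the new data satisfy \eqref{Ik} with $X'=Y'=0$ and some new $b,b'$. Equation \eqref{star} for these data says that $b'H_{uu}=bK_{uu}$. By (N1) and (N2), $b=b'=0$. This is \eqref{Ik} for $k+1$.

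The successive changes converge $\ep$-adically. In the limit, $X=\omega^a_f$ and $Y=\omega^a_g$ commute with each other and with $A$. By Theorem \ref{existence} the triple is compatible.

Now let $Z$ be any symmetry of $X=\omega^a_f$. By Theorem \ref{transport}(a), its leading term belongs to $\cA_0$. Run the same induction with $Z$ in place of $Y$, keeping $a$ and $f$ fixed. Then $X'=b=0$, and \eqref{star} becomes $\{H,Z'\}\equiv b'\nu(H)$ modulo $\cA_0$. Theorem \ref{transport}(a) forces $Z'\in\cA_0$. Hence $\{H,Z'\}\in\cA_0$ and $b'=0$. So it is enough to add $\ep^kZ'$ to the symbol of $Z$ at each step.
\end{proof}

The series $\ep a$ plays the role of a Planck constant that may depend on the point of phase space. The case where it starts with $\ep$ is ordinary quantization. Let $W\subset\R^{2d}$ be open. A \emph{commuting quantization} of $H,K\in C^\infty(W)$ is a pair of symbols $f=H+O(\ep)$, $g=K+O(\ep)$ in $C^\infty(W)[[\ep]]$ such that the formal semiclassical operators $f(x,\ep\p_x)$ and $g(x,\ep\p_x)$ commute.

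\begin{theorem}\label{quant}
Let $d\ge2$, let $\Omega=\{(x,h,u):(x,u)\in W\}$, and let $H,K\in C^\infty(W)$ satisfy \textup{(N1)} and \textup{(N2)}. Consider pairs in $\cA[[\ep]]$ of the form
\begin{equation}\label{std}
X=H+\ep\left(\tfrac12H_{u_iu_j}h_{ij}+H_1\right)+O(\ep^2),\qquad Y=K+O(\ep),\qquad H_1\in\cA_0 .
\end{equation}
Such a pair commutes if and only if it is Miura equivalent to
\begin{equation}\label{CH}
\exp(-h/\ep)\,f(x,\ep\p_x)\exp(h/\ep),\qquad\exp(-h/\ep)\,g(x,\ep\p_x)\exp(h/\ep)
\end{equation}
for a commuting quantization $(f,g)$. In particular, a commuting pair \eqref{std} exists if and only if $H,K$ have a commuting quantization.
\end{theorem}

\begin{proof}
For $a=1$ we have $A=1$, and $R_i=u_i+\ep D_i$ on elements independent of $h$. The ideal $\cI_1$ consists of the symbols that vanish at $e=\ep$. Since $[f,1]=-f_h$, a triple $(1,f,g)$ is compatible exactly when $f,g$ are independent of $h$ and their operators commute. In that case $(\omega^1_f,\omega^1_g)$ is the pair \eqref{CH}, and it has the form \eqref{std}. So it remains to show that for a commuting pair \eqref{std} one can keep $a=1$ in the previous proof.

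In the first step $X'=\nu(H)+H_1$, so we get $a=1$. Let $k\ge2$, and suppose that \eqref{Ik} holds with $a=1$. The inductive step gives \eqref{Ik} for $k+1$ with $a=1+\ep^{k-1}c$. Choose $S\in\cA_0$ with $S_h=c$ and put $F=\ep^{k-1}\omega^a_S$. Then $\{F,A\}=-\ep^{k-1}c+O(\ep^k)$, while $\{\omega^a_f,A\}=O(\ep^k)$. Lemma \ref{bracket} gives
\[
\{F,X\}=\omega^a_{f_1}-\ep^kc\,\nu(H)+O(\ep^{k+1}),\qquad f_1\in\ep^{k-1}\cA_0[[\ep]].
\]
Modulo $\ep^{k+1}$, the iterated brackets in \eqref{miura} contribute only when $k=2$, and then they give $\frac12\ep^2\{S,\{S,H\}\}\in\ep^2\cA_0$. By \eqref{vary}, the transformation generated by $F$ therefore takes $X$ to $\omega^1_{f_2}+O(\ep^{k+1})$, with $f_2=f+O(\ep^{k-1})$. The same holds for $Y$. It also takes $A$ to $1+O(\ep^k)$, so the new $X$ and $Y$ commute with $1$ modulo $\ep^k$. This is \eqref{Ik} for $k+1$ with $a=1$. The changes again converge.
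\end{proof}

Thus the obstructions to quantum integrability, studied by Garay and van Straten \cite{GvS}, cannot be avoided by adding nonlinear terms of any order to the viscous Hamilton-Jacobi equation.

\section{Examples and scalar equations}

\subsection{Linear and quadratic viscous central invariants}

For $H=|u|^2$ the normal form \eqref{normal} is
\[
\omega^a_H=|\nabla h|^2+\ep A(1-\ep\p_A)^{-1}\Delta h .
\]
The series can be summed when $a=a_0+b\cdot u+\tau|u|^2$ with constant $a_0,b,\tau$. In this case $A=a_0+b\cdot u+\tau\omega^a_H$, and the equation becomes the system
\begin{equation}\label{example}
h_t=|\nabla h|^2+\ep\,(a_0+b\cdot\nabla h+\tau h_t)\,w,\qquad w-\ep\,(b\cdot\nabla w+\tau w_t)=\Delta h .
\end{equation}
For $a=1$ this is the potential Burgers equation. For $d=1$ and $a=u$ the current is $u(1-\ep\p_x)^{-1}u$, which is the normal form of the viscous Camassa-Holm equation in \cite[Section 5]{ALM}. So that equation has an integrable extension to every dimension, while by Corollary \ref{nokdv} the Camassa-Holm equation itself has none.

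The linear system \eqref{linsys} gives exact solutions of \eqref{example} for every $\ep>0$. Let $\mu\ne0$ be a finite positive measure with compact support in $\{a>0\}$. The equation
\[
\int\exp\left(\frac{q\cdot x+|q|^2t-h}{\ep\,a(q)}\right)d\mu(q)=1
\]
defines a smooth function $h$ of all $(x,t)$, since its left hand side is strictly decreasing in $h$. Let $\langle\cdot\rangle$ denote the average with respect to the probability measure under the integral. Differentiation gives
\[
\langle(q-\nabla h)/a\rangle=0,\qquad\langle(|q|^2-h_t)/a\rangle=0 .
\]
Hence $A=a_0+b\cdot\nabla h+\tau h_t$ satisfies $A\langle1/a\rangle=1$, and the first equation in \eqref{example} holds with $w=\ep^{-1}\langle|q-\nabla h|^2/a\rangle$. One more differentiation shows that both sides of the second equation equal $\ep^{-1}A\langle|q-\nabla h|^2/a^2\rangle$.

\subsection{Scalar equations}

One could also extend \eqref{oned} by keeping a scalar unknown $v(x,t)$, since the flows $v_t=V(v)\cdot\nabla v$ commute for all vector functions $V$. The next proposition shows that this class has no integrable perturbation with viscosity or linear dispersion, which is the reason for working with \eqref{main}.

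\begin{proposition}\label{scalar}
Suppose that the equations
\[
v_t=V(v)\cdot\nabla v+\sum_{n\ge1}\ep^nP_n,\qquad v_\tau=\tilde V(v)\cdot\nabla v+\sum_{n\ge1}\ep^n\tilde P_n
\]
commute, where $P_n,\tilde P_n$ are differential polynomials containing $n+1$ derivatives. If $V'(v)$ and $\tilde V'(v)$ are linearly independent for all $v$, then no $P_n$ contains a term linear in the derivatives of $v$.
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by the derivatives of $v$, so that $\{J^2,J^2\}\subset J^3$. Let $n$ be the first order at which $P_n$ or $\tilde P_n$ has a linear part. Fix a value of $v$, and let $\ell(\kk),\tilde\ell(\kk)$ be the symbols of these linear parts. Put
\[
\Gamma(\kk_1,\kk_2)=\ell(\kk_1+\kk_2)-\ell(\kk_1)-\ell(\kk_2),
\]
and define $\tilde\Gamma$ in the same way. Modulo $J^3$, the coefficient of $\ep^n$ in the commutator gives
\[
V'\cdot(\kk_1+\kk_2)\,\tilde\Gamma=\tilde V'\cdot(\kk_1+\kk_2)\,\Gamma .
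\]
So $(\Gamma,\tilde\Gamma)=\chi(\kk_1+\kk_2)\,c(\kk_1,\kk_2)$ for a polynomial $c$, where $\chi(\kk)=(V'\cdot\kk,\tilde V'\cdot\kk)$. Both $\Gamma$ and $\tilde\Gamma$ satisfy the identity
\[
\Gamma(\kk_1,\kk_2)+\Gamma(\kk_1+\kk_2,\kk_3)=\Gamma(\kk_2,\kk_3)+\Gamma(\kk_1,\kk_2+\kk_3).
\]
Take $\kk_3=\kk_1+\kk_2$. Three of the four terms are then parallel to $\chi(\kk_1+\kk_2)$. The remaining one is $\chi(\kk_1+2\kk_2)\,c(\kk_2,\kk_1+\kk_2)$, and these two vectors $\chi$ are generically independent. Hence $c=0$. So $\ell$ and $\tilde\ell$ are additive, and being homogeneous of degree $n+1\ge2$ they vanish, a contradiction.
\end{proof}

\end{document}
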